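\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{$\varepsilon$-regularity at one scale for the 3D Navier--Stokes equations\\ from a single velocity component in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He, Wang and Zhou proved that a suitable weak solution $(u,\Pi)$ of the 3D Navier--Stokes equations is bounded in $Q(1/2)$ if $\|u\|_{L^q_tL^p_x(Q(1))}+\|\Pi\|_{L^1(Q(1))}$ is small, where $2/q+3/p<2$. We show that $u$ can be replaced by its radial component $w=u\cdot x/|x|$, measured in a shell $\Sigma$. If the pressure is small in $L^s_tL^m_x$ with $2/s+3/m<4$, the range for the velocity widens to $2/q+2/p<2$, and for $s>1$ it includes the endpoint $p=q=2$. In particular, for every $\delta>0$, the condition
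$$\|w\|_{L^2(\Sigma)}+\|\Pi\|_{L^{5/4+\delta}(Q(1))}<\ve$$
gives a uniform bound for $u$ in $Q(1/2)$. Fast vortex rings show that the threshold $2/s+3/m=4$ is optimal for such a bound. We also prove a radial criterion without pressure.
\end{abstract}

\section{Introduction}
This paper concerns the interior regularity of suitable weak solutions to the three-dimensional Navier--Stokes system
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0,
\end{equation}
with velocity $u$ and pressure $\Pi$. Let $B(x,r)$ be the ball with center $x$ and radius $r$, and put $B(r)=B(0,r)$ and $Q(r)=B(r)\times(-r^2,0)$. In mixed norms the spatial exponent comes first:
$$\|f\|_{L^{p,q}(G\times I)}=\|f\|_{L^q(I;L^p(G))},\qquad L^p=L^{p,p}.$$

An $\ve$-regularity criterion at one scale deduces local boundedness from smallness on a single cylinder. Such criteria underlie the partial regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}. Each of the following conditions is known to be sufficient.
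\begin{itemize}
\item Lin \cite{Lin}, Ladyzhenskaya and Seregin \cite{LS}:
\begin{equation}\label{Lin}
\|u\|_{L^3(Q(1))}+\|\Pi\|_{L^{3/2}(Q(1))}<\ve .
\end{equation}
\item Guevara and Phuc \cite{GP}:
\begin{equation}
\|u\|_{L^{2p,2q}(Q(1))}+\|\Pi\|_{L^{p,q}(Q(1))}<\ve,\qquad 2/q+3/p=7/2,\quad 1\le q\le2 .
\end{equation}
\item He, Wang and Zhou \cite{HWZ} (see also Dong and Wang \cite{DW}):
\begin{equation}\label{HWZ}
\|u\|_{L^{p,q}(Q(1))}+\|\Pi\|_{L^1(Q(1))}<\ve,\qquad 1\le 2/q+3/p<2 .
\end{equation}
\item Li, Wang and Zhou \cite{LWZ}, extending results of Wolf \cite{Wolf}, Chae and Wolf \cite{CW}, Wang, Wu and Zhou \cite{WWZ} and Kwon \cite{Kwon}:
\begin{equation}\label{LWZ}
\|u\|_{L^{p,q}(Q(1))}<\ve,\qquad 1\le2/q+3/p<2,\quad q\ge2 .
\end{equation}
\end{itemize}
All of these involve the whole velocity field, in a space $L^{p,q}$ with $2/q+3/p<2$. For equal exponents this means $p>5/2$. The one-component criterion of Kukavica, Rusin and Ziane \cite{KRZ} presupposes a bound for the norms in \eqref{Lin}. The criteria designed for the box dimension of the singular set, such as the recent one in \cite{LCR}, involve $\nabla u$.

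Our aim is to remove both restrictions. Throughout the paper,
$$w=u\cdot\frac{x}{|x|},\qquad S=B(1)\setminus B(2/3),\qquad \Sigma=S\times(-1,0).$$

\begin{theorem}\label{main}
Let $p,q,m,s\in[1,\infty]$ satisfy one of the following conditions:
\begin{itemize}
\item[\rm(a)] $2/q+3/p<2$;
\item[\rm(b)] $2/q+2/p<2$ and $2/s+3/m<4$;
\item[\rm(c)] $p=q=2$, $2/s+3/m<4$ and $s>1$.
\end{itemize}
There are constants $\ve,C>0$, depending only on the exponents, such that every suitable weak solution of \eqref{NS} in $Q(1)$ with
\begin{equation}\label{small}
\|w\|_{L^{p,q}(\Sigma)}+\|\Pi\|_{L^{m,s}(Q(1))}<\ve
\end{equation}
satisfies $\|u\|_{L^\infty(Q(1/2))}\le C$.
\end{theorem}

\begin{remark}
Case (a) with $m=s=1$ contains \eqref{HWZ}. No bound is assumed on the tangential components, or on $u$ in $B(2/3)$.
\end{remark}

\begin{remark}
The line $2/q+3/p=2$ was left open in \cite{HWZ}. At the price of a stronger norm of the pressure, case (b) covers every point of this line with $p<\infty$, as well as an open region beyond it. For instance, $w$ may be measured in $L^\infty_tL^{1+\delta}_x$.
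\end{remark}

\begin{remark}
Constant flows show that the uniform bound fails if $w$ is replaced by one or two Cartesian components. Rigid rotations, for which $w=0$, show that it fails if the pressure is omitted from \eqref{small}.
\end{remark}

Corollary 1.2 of \cite{HWZ} requires $\|u\|_{L^{5/2+2\delta}}+\|\Pi\|_{L^{5/4+\delta}}$ to be small. With the same norm of the pressure, case (c) lowers the velocity exponent to $2$, the least one for which $u\otimes u$ is integrable.

\begin{coro}\label{cor}
For each $\delta>0$ there are $\ve,C>0$ such that a suitable weak solution in $Q(1)$ satisfies $\|u\|_{L^\infty(Q(1/2))}\le C$ whenever
$$\|w\|_{L^2(\Sigma)}+\|\Pi\|_{L^{5/4+\delta}(Q(1))}<\ve .$$
\end{coro}

The pressure-free criterion \eqref{LWZ} also has a radial version, in which the other components enter only through their $L^1$ norm.

\begin{theorem}\label{free}
Let $p,q\in[1,\infty]$ and $2/q+3/p<2$. There is $\ve>0$ such that a suitable weak solution in $Q(1)$ belongs to $L^\infty(Q(1/2))$ whenever
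$$\|w\|_{L^{p,q}(\Sigma)}+\|u\|_{L^1(Q(1))}<\ve .$$
\end{theorem}

Beyond the line $2/q+3/p=2$, the threshold for the pressure in Theorem \ref{main} is optimal, even if the whole velocity is small.

\begin{theorem}\label{sharp}
Let $p,q,m,s\in[1,\infty]$, $2/q+3/p>2$ and $2/s+3/m>4$. There are bounded suitable weak solutions $(u_n,\Pi_n)$ in $Q(1)$ with
$$\|u_n\|_{L^{p,q}(Q(1))}+\|\Pi_n\|_{L^{m,s}(Q(1))}\to0,\qquad \|u_n\|_{L^\infty(Q(1/2))}\to\infty .$$
\end{theorem}

\begin{remark}
Thus, for $2/q+2/p<2$, condition \eqref{small} gives a uniform bound if
$$\min\Big\{\frac2q+\frac3p,\ \frac12\Big(\frac2s+\frac3m\Big)\Big\}<2,$$
and does not if this minimum exceeds $2$. Likewise, Corollary \ref{cor} is false for $-1/4\le\delta<0$. We do not decide the case of equality, which includes the borderline case of \eqref{HWZ} with the pressure only in $L^1$. We also do not know whether $L^2$ can be lowered in Corollary \ref{cor}. Theorem \ref{sharp} concerns the uniform bound and does not produce a singular solution.
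\end{remark}

We now describe the proof of Theorem \ref{main}. As in \cite{GP,HWZ}, we bound the local energy by iterating over nested cylinders. With a radial cut-off, the energy flux is $(|u|^2+2\Pi)w$. We combine this with the pressure equation in the form
\begin{equation}\label{id}
\int u\otimes u:\nabla^2\varphi\,dx=-\int\Pi\,\Delta\varphi\,dx .
\end{equation}
The use of \eqref{id} with radial $\varphi$ to bound the velocity by the pressure is known from the work of Seregin and \v{S}ver\'ak \cite{SS}; see also \cite{Con}. We use \eqref{id} three times. First, it recovers $\|u\|_{L^2}$ from $w$ and $\Pi$. Second, it gives a Morrey bound. From this bound we deduce that, up to a part controlled by the pressure, $u$ obeys the \emph{two-dimensional} inequality $\|u\|_{L^4}^2\le C\|u\|_{L^2}\|u\|_{H^1}$. This explains the range in (b).

The space $L^2$ is critical for that argument. To reach it we test both \eqref{id} and the energy inequality with $(R(t)^2-|x|^2)_+^2$. The third use of \eqref{id} gains one power of the weight on the radial component. The remaining flux is absorbed by letting $R(t)$ decrease at a speed proportional to the kinetic energy. Moving cut-offs were used in connection with $\|u\|_{L^1_tL^\infty_x}$ by Tao \cite{Tao}; see also \cite{AD}.

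Section 2 contains the definition of suitable weak solutions and the auxiliary lemmas. Theorems \ref{main}, \ref{free} and \ref{sharp} are proved in Sections 3, 4 and 5, respectively.

\medskip\noindent
{\bf Notations:} $\overline f_G$ is the mean of $f$ over $G$, $p'$ is the exponent conjugate to $p$, and $\|\cdot\|_p$ is a spatial $L^p$ norm. For a matrix field $F$ we put $TF=R_iR_jF_{ij}$, where $R_i$ are the Riesz transforms, so that $-\Delta TF=\partial_i\partial_jF_{ij}$. We write
$$\cE(f;r)=\|f\|^2_{L^{2,\infty}(Q(r))}+\|\nabla f\|^2_{L^2(Q(r))}.$$
Constants $C,c>0$ may depend on the exponents. When a gap $\delta\in(0,1)$ between radii has been fixed, $X\lesssim Y$ means $X\le C\delta^{-C}Y$.

\section{Preliminaries}
\begin{definition}
A pair $(u,\Pi)$ is a suitable weak solution in $Q(1)$ if $\cE(u;1)<\infty$, $\Pi\in L^{3/2}(Q(1))$, \eqref{NS} holds in distributions, and
\begin{equation}\label{lei}
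\int|u|^2\phi\,(x,t)\,dx+2\int_{-1}^t\!\int|\nabla u|^2\phi\le\int_{-1}^t\!\int\Big(|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2\Pi)\,u\cdot\nabla\phi\Big)
\end{equation}
for all $0\le\phi\in C_c^\infty(B(1)\times(-1,0])$ and a.e.\ $t$.
\end{definition}

By mollification, \eqref{lei} extends to test functions that are Lipschitz in $t$ and $C^{1,1}$ in $x$. Similarly, the divergence of \eqref{NS} gives \eqref{id} for a.e.\ $t$ and all $\varphi\in C^{1,1}_c(B(1))$.

We use the following known criterion. It is Theorem 1.4 of \cite{Kwon} with both exponents equal to $3$, rescaled; see also \cite{Wolf}.

\begin{lemma}\label{L3}
There are absolute constants $\ve_0,C>0$ such that a suitable weak solution with $\|u\|_{L^3(Q(1))}\le\ve_0$ satisfies $\|u\|_{L^\infty(Q(1/4))}\le C(1+\|u\|_{L^{1,\infty}(Q(1))})$.
\end{lemma}

Next come the two consequences of \eqref{id} in the spirit of \cite{SS}.

\begin{lemma}
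The following hold for a.e.\ $t$. If $2/3\le r<\rho\le1$, then
\begin{equation}\label{vir}
\int_{B(r)}|u|^2\le\frac C{\rho-r}\Big(\int_{B(\rho)\setminus B(r)}w^2+\int_{B(\rho)}|\Pi|\Big).
\end{equation}
If $B(x,\ell)\subset B(1)$ and $0<\lambda\le\ell$, then
\begin{equation}\label{mor}
\frac1\lambda\int_{B(x,\lambda)}|u|^2\le\frac C\ell\int_{B(x,\ell)}|u|^2+C\int_{B(x,\ell)}\frac{|\Pi(y)|}{\lambda+|x-y|}\,dy .
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi\ge0$ be smooth, equal to $1$ on $[0,r]$ and supported in $[0,\rho)$, with $|\chi'|\le C/(\rho-r)$. Take $\varphi(x)=-\int_{|x|}^\infty\tau\chi(\tau)\,d\tau$. Then $u\otimes u:\nabla^2\varphi=\chi|u|^2+|x|\chi'w^2$, and \eqref{id} gives \eqref{vir}.

For \eqref{mor} we may assume $\lambda\le\ell/2$. Take $\varphi=\chi f$, where $f(y)=(\lambda^2+|y-x|^2)^{1/2}$ and $\chi$ is now a standard cut-off in $B(x,\ell)$ equal to $1$ on $B(x,\ell/2)$. Then
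$$\nabla^2f\ge\lambda^2f^{-3}\,\mathrm{Id},\qquad|\nabla^2\varphi-\chi\nabla^2f|\le C/\ell,\qquad|\Delta\varphi|\le C/f,$$
and \eqref{id} gives the claim.
\end{proof}

\begin{lemma}\label{pres}
Let $r+\delta\le1$ and $U=u\one_{B(r+\delta)}$. For a.e.\ $t$ we have $\Pi=T(U\otimes U)+\Pi_h$ in $B(r+\delta)$, where
$$\|\Pi_h\|_{L^\infty(B(r))}\le C\delta^{-3}\big(\|\Pi\|_{L^1(B(1))}+\|U\|_2^2\big).$$
\end{lemma}
\begin{proof}
The difference $\Pi_h$ is harmonic in $B(r+\delta)$. Hence $\Pi_h=\Pi*k_\delta-(U_iU_j)*R_iR_jk_\delta$ in $B(r)$, where $k_\delta$ is a radial mollifier of radius $\delta$. Both kernels are bounded by $C\delta^{-3}$.
\end{proof}

The next lemma turns a Morrey bound into a two-dimensional interpolation inequality. Its proof adapts the pointwise argument of Hedberg \cite{Hed}.

\begin{lemma}\label{split}
Let $0<\delta\le1$, $0<\sigma<2$, $a,b\ge0$ and $f\in H^1(B(r+\delta))$. Suppose that
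\begin{equation}\label{ab}
|\overline f_{B(x,\lambda)}|\le a\lambda^{-1}+b\lambda^{-\sigma}\qquad\text{for }x\in B(r),\ 0<\lambda\le\delta .
\end{equation}
Then $f\one_{B(r)}=f_1+f_2$, where $|f_1||f_2|=0$ and
\begin{align}
\|\psi|f_1|^2\|_2&\le Ca\big(\|\psi\nabla f\|_2+\delta^{-1}\|f\|_2\big),\label{f1}\\
\|f_2\|_3^3&\le Cb\,\delta^{-2}\|f\|_2^{2-\sigma}\|f\|_{H^1}^\sigma\label{f2}
\end{align}
for every Lipschitz $\psi$ with $0\le\psi\le1$ and $|\nabla\psi|\le2$. The norms on the right are taken over $B(r+\delta)$, and $C$ is absolute.
\end{lemma}
\begin{proof}
For $x\in B(r)$ put
$$g(x)=\delta^{-1}|f(x)|+\sup_{0<\lambda\le\delta}\lambda^{-1}|f(x)-\overline f_{B(x,\lambda)}| .$$
With means over $B(x,\lambda)$ we have
$$\psi(x)\big(f(x)-\overline f\,\big)=\big((\psi f)(x)-\overline{\psi f}\,\big)+\overline{(\psi-\psi(x))f}.$$
Let $M$ be the maximal operator, applied to functions extended by zero outside $B(r+\delta)$. By Poincar\'e's inequality on dyadic balls, the first term is at most $C\lambda M(|\nabla(\psi f)|)(x)$ for a.e.\ $x$. The second is at most $2\lambda M(|f|)(x)$. Therefore
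\begin{equation}\label{g}
\|\psi g\|_{L^2(B(r))}\le C\big(\|\psi\nabla f\|_2+\delta^{-1}\|f\|_2\big).
\end{equation}
Let $f_1$ be the restriction of $f$ to $\{x\in B(r):|f|^2\le8ag\}$. Then \eqref{f1} follows from \eqref{g}.

At a.e.\ other point of $B(r)$, choose $\lambda=|f|/(2g)\le\delta$. Then $|\overline f_{B(x,\lambda)}|\ge|f|/2$ and $a\lambda^{-1}<|f|/4$. So \eqref{ab} gives $|f|\le4b\lambda^{-\sigma}$, that is, $|f|^3\le Cb\,g^\sigma|f|^{2-\sigma}$. H\"older's inequality and \eqref{g} with $\psi=1$ yield \eqref{f2}.
\end{proof}

On balls of radius between $1/2$ and $1$ we have the usual interpolation inequality
\begin{equation}\label{GN}
\|f\|_{2p'}^2\le C\|f\|_2^{2(1-\beta)}\|f\|_{H^1}^{2\beta},\qquad\beta=\frac3{2p},\quad p\ge\frac32 .
\end{equation}
In particular the energy controls the square of the space-time $L^{10/3}$ norm. We also record two forms of H\"older's inequality. The first is
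\begin{equation}\label{H1}
\|f\|_{L^2}^2\le\|f\|_{L^1}^{4/7}\|f\|_{L^{10/3}}^{10/7}.
\end{equation}
The second holds for nonnegative functions $W,e,D$ of time, when $\beta\ge0$ and $\theta=1-\beta-1/q>0$:
\begin{equation}\label{H2}
\int We^{1-\beta}D^\beta\le\|W\|_{L^q}\Big(\int e\Big)^\theta(\sup e)^{1/q}\Big(\int D\Big)^\beta .
\end{equation}

\begin{lemma}\label{iter}
Let $A\ge1$ and $0<\gamma<1$. If $1\le N_j\le A^{j+1}N_{j+1}^{1-\gamma}$ for $j\ge0$, and $\log N_j=O(j)$ as $j\to\infty$, then $N_j\le A^{(j+1)/\gamma^2}$.
\end{lemma}
\begin{proof}
Iteration gives $\log N_j\le\sum_{i\ge0}(j+1+i)(1-\gamma)^i\log A\le(j+1)\gamma^{-2}\log A$.
\end{proof}

\section{Proof of Theorem \ref{main}}
The main point is the following local energy bound.

\begin{prop}\label{energy}
Under the hypotheses of Theorem \ref{main}, if $\ve\le1$ is small enough, then $\cE(u;3/4)\le C$.
\end{prop}
\begin{proof}
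By H\"older's inequality we may lower the exponents, as long as the strict inequalities in the theorem persist. In all cases $p,q>1$, and we may assume $p<\infty$. In (b) and (c) we may assume that either $s>1$ and $m<3/2$, or $s=1$ and $3/2<m\le3$.

\medskip\noindent\emph{Step 1. Setting.} Put
$$W(t)=\|w\|_{L^p(S)},\qquad P(t)=\|\Pi\|_{L^m(B(1))},\qquad e_*(t)=\int_{B(15/16)}|u|^2 .$$
In cases (a) and (b) let $\kappa\equiv0$. In case (c) let
$$\kappa(t)=L\int_t^0e_*,$$
where $L$ will be fixed in Step 5 and depends only on the exponents. In that case \eqref{vir} gives
\begin{equation}\label{estar}
\int_{-1}^0e_*\le C\ve,
\end{equation}
and we take $\ve$ so small that $\kappa\le1/16$. The function $\kappa$ is Lipschitz, because $e_*$ is bounded.

For $3/4\le r\le13/16$ let $\Omega(r)=\{(x,t):-r^2<t<0,\ |x|<r+\kappa(t)\}$ and
$$N(r)=1+\operatorname*{ess\,sup}_{-r^2<t<0}\int_{B(r+\kappa(t))}|u|^2+\iint_{\Omega(r)}|\nabla u|^2+\iint_{\Omega(r)\cap\Sigma}|w|^3 .$$
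\emph{In case (c) the last term is omitted.} Fix $3/4\le r<\rho\le13/16$, and set $\delta=(\rho-r)/4$, $I=(-\rho^2,0)$ and $N=N(\rho)$. We write $X\ll N$ if $X\lesssim N^{1-\gamma}$ for some $\gamma>0$ depending only on the exponents. It suffices to prove
\begin{equation}\label{goal}
N(r)\ll N,
\end{equation}
since Lemma \ref{iter} then applies to the bounded sequence $N(13/16-2^{-j-4})$.

Let $B_i=B(r+i\delta+\kappa(t))\subset B(7/8)$ for $0\le i\le4$, and
$$U=u\one_{B_2},\qquad e(t)=\|u\|^2_{L^2(B_3)},\qquad D(t)=\|u\|^2_{H^1(B_3)},\qquad e_w(t)=\|w\|^2_{L^2(S\cap B_4)} .$$
Then $e,e_w\le N$ and $\int_ID\le N$. By \eqref{vir}, $e\lesssim e_w+P$. By \eqref{H1}, $\int_Ie_w\le CN^{5/7}$. Hence $\int_Ie\lesssim N^{5/7}$, and \eqref{H2} gives
\begin{equation}\label{rule}
\int_IVe^{1-\beta}D^\beta\ll N\qquad\text{whenever }\|V\|_{L^k(I)}\le C,\quad0\le\beta<1-\frac1k .
\end{equation}
By Lemma \ref{pres},
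\begin{equation}\label{dec}
\Pi=T(U\otimes U)+\Pi_h,\qquad\|\Pi_h\|_{L^\infty(B_1)}\lesssim P+e .
\end{equation}

\medskip\noindent\emph{Step 2. The flux, and case (a).} In cases (a) and (b), insert in \eqref{lei} a standard cut-off that is radial in $x$, equals $1$ on $Q(r)$ and is supported in $B_1\times(-\rho^2,0]$. Its gradient is parallel to $x$ and supported in $S$. Define
$$J(f)=\int_I\int_{S\cap B_1}\big(|f|^2+|T(f\otimes f)|\big)|w| .$$
Since $J(U)$ also bounds the last term of $N(r)$, we obtain
\begin{equation}\label{flux}
N(r)\lesssim1+\int_I\big(e+Pe^{1/2}+We\big)+J(U).
\end{equation}
The integral is $\ll N$, by \eqref{rule} and $\int_IPe^{1/2}\le N^{1/2}$. So it remains to prove $J(U)\ll N$.

In case (a), the Calder\'on--Zygmund theorem, \eqref{GN} and \eqref{rule} give
$$J(U)\le C\int_IW\|U\|_{2p'}^2\le C\int_IWe^{1-\frac3{2p}}D^{\frac3{2p}}\ll N .$$

\medskip\noindent\emph{Step 3. Splitting the velocity in cases (b) and (c).} We claim that for each fixed $\eta>0$ there is a decomposition $U=U_1+U_2$ with $|U_1||U_2|=0$ and
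\begin{equation}\label{U12}
\|U_1\|_4^4\lesssim N^\eta eD,\qquad\int_I\|U_2\|_3^3\ll N .
\end{equation}
The gain in the second bound may depend on $\eta$. If $s>1$, one can take $\eta=0$.

Suppose first that $s>1$ and $m<3/2$. The last integral in \eqref{mor} is at most $C\lambda^{2-3/m}P$. Use \eqref{mor} with $\ell=\delta$ and with $\ell=1/16$. We find that $u$ satisfies \eqref{ab} on $B_2$ with
\begin{equation}\label{a}
a^2=C\min\{e/\delta,\ e_*\},\qquad b^2=CP,\qquad\sigma=\frac3{2m}.
\end{equation}
Let $U_1,U_2$ be given by Lemma \ref{split}. Then $\|U_1\|_4^4\lesssim eD$ and $\|U_2\|_3^3\lesssim P^{1/2}e^{1-\sigma/2}D^{\sigma/2}$. The hypothesis $2/s+3/m<4$ says exactly that $\sigma/2<1-1/(2s)$. So \eqref{rule} gives \eqref{U12}.

Suppose now that $s=1$, and let $\mu=2-3/m>0$. The last integral in \eqref{mor} is then at most $C\ell^\mu P$. Choose $\ell=\delta N^{-\eta}$, and for $\ell<\lambda\le\delta$ use the trivial bound $\lambda^{-1}\int_{B(x,\lambda)}|u|^2\le e/\ell$. We get \eqref{ab} with $b=0$ and $a^2\lesssim N^\eta e+N^{-\eta\mu}P$. Lemma \ref{split} yields
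$$\|U\|_4^4\lesssim(N^\eta e+N^{-\eta\mu}P)D .$$
At times when $N^\eta e\ge N^{-\eta\mu}P$ put $U_1=U$, and at the other times put $U_2=U$. Then
$$\int_I\|U_2\|_3^3\le\int_I\|U_2\|_2\|U_2\|_4^2\lesssim N^{\frac12-\frac{\eta\mu}2}\int_IP^{1/2}D^{1/2}\le N^{1-\frac{\eta\mu}2}.$$
This proves the claim. Note that $U\otimes U=U_1\otimes U_1+U_2\otimes U_2$.

\medskip\noindent\emph{Step 4. Case (b).} We have $J(U)\le J(U_1)+J(U_2)$ and
$$J(U_2)\le C\Big(\int_I\|U_2\|_3^3\Big)^{2/3}N^{1/3}\ll N .$$
If $p\ge2$, interpolation between $L^2$ and $L^4$ gives
$$J(U_1)\le C\int_IW\|U_1\|_{2p'}^2\lesssim N^{\eta/p}\int_IWe^{1-1/p}D^{1/p}.$$
Since $1/p<1-1/q$, this is $\ll N$ by \eqref{rule} once $\eta$ is small.

If $p<2$, define $\theta$ and $k$ by
$$\frac12=\frac\theta p+\frac{1-\theta}3,\qquad\frac1k=\frac\theta q+\frac{1-\theta}3 .$$
Then $\theta=p/(6-2p)\in(1/4,1)$ and $\theta/p=1/6+\theta/3>1/4$. The condition $q>p'$ is equivalent to $1/k<\theta/p$, with equality at $q=p'$. Lowering $q$ towards $p'$, we may thus assume $k\le4$. From $e_w^{1/2}\le W^\theta\|w\|_{L^3(S\cap B_4)}^{1-\theta}$ we get $\int_Ie_w^{k/2}\le CN^{k(1-\theta)/3}$. As $e_w\le N$, it follows that
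$$\int_Ie_w^2\le CN^{2-k\theta/p}\ll N .$$
Moreover $e\lesssim e_w+\min\{P,N\}$, so $\int_Ie^2\lesssim\int_I(e_w^2+NP)\lesssim N$. Therefore, for small $\eta$,
$$J(U_1)\le C\int_Ie_w^{1/2}\|U_1\|_4^2\lesssim N^{\eta/2}\Big(\int_Ie_w^2\Big)^{1/4}\Big(\int_Ie^2\Big)^{1/4}N^{1/2}\ll N .$$
This proves \eqref{goal} in case (b).

\medskip\noindent\emph{Step 5. Case (c).} Let $R(t)=r+\delta+\kappa(t)$ be the radius of $B_1$, and put
$$\psi=(R(t)^2-|x|^2)_+,\qquad X(t)=\|x\cdot u\|_{L^2(B_1)},\qquad Y(t)=\int\psi|u|^2 .$$
The function $\psi^2$ is $C^{1,1}$ in $x$, and
$$\nabla\psi^2=-4\psi x,\qquad\nabla^2\psi^2=(8x\otimes x-4\psi\,\mathrm{Id})\one_{B_1},\qquad\partial_t\psi^2=-4RLe_*\psi\le-3Le_*\psi .$$
Taking $\varphi=\psi^2$ in \eqref{id}, we obtain the key estimate
\begin{equation}\label{key}
X^2\le Y+CP .
\end{equation}
Its left side carries no weight, while $Y$ carries the same weight as $\partial_t\psi^2$.

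Let $0\le\zeta(t)\le1$ vanish for $t\le-\rho^2$ and equal $1$ for $t\ge-r^2$, with $|\zeta'|\le C/\delta$. Inequality \eqref{lei} with $\phi=\zeta\psi^2$ gives
\begin{equation}\label{mov}
\zeta\|\psi u\|_2^2\,(t)+\int_{-\rho^2}^t\zeta\big(2\|\psi\nabla u\|_2^2+3Le_*Y\big)\le\frac C\delta\int_Ie+\int_{-\rho^2}^t\zeta\,\Phi,
\end{equation}
where $\Phi=4\int\psi|x\cdot u|(|u|^2+2|\Pi|)\,dx$.

Since $|\nabla\psi|\le2$, the commutator $\psi T-T\psi$ has a kernel bounded by $C|x-y|^{-2}$. It therefore maps $L^{6/5}$ to $L^2$. Together with \eqref{f1} and \eqref{GN}, this gives
\begin{align*}
\|\psi|U_1|^2\|_2+\|\psi T(U_1\otimes U_1)\|_2&\le C\|\psi|U_1|^2\|_2+C\|U\|_{12/5}^2\\
&\le Ca\|\psi\nabla u\|_2+C\delta^{-1}ae^{1/2}+Ce^{3/4}D^{1/4}.
\end{align*}
We now use \eqref{dec}, \eqref{a} and $X^2\le e\le D$ to get
$$\Phi\le CaX\|\psi\nabla u\|_2+C\|U\|_3\|U_2\|_3^2+C\delta^{-3}\big(e^{5/4}D^{1/4}+Pe^{1/2}\big).$$
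For the first term we apply \eqref{key} and both bounds for $a$ in \eqref{a}:
$$CaX\|\psi\nabla u\|_2\le\|\psi\nabla u\|_2^2+Ca^2(Y+P)\le\|\psi\nabla u\|_2^2+C_1e_*Y+C\delta^{-1}Pe .$$
The constant $C_1$ is independent of $\delta$ and $L$. Fix $L=C_1$. The first two terms are then absorbed by the left side of \eqref{mov}. As $\psi\ge\delta$ on $B_0$, we arrive at
$$N(r)\lesssim1+\int_I\big(e+Pe+Pe^{1/2}+e^{5/4}D^{1/4}\big)+\int_I\|U\|_3\|U_2\|_3^2 .$$

Here $\int_IPe\ll N$ by \eqref{rule}, because $s>1$. By \eqref{estar} we have $\|e^{1/2}\|_{L^2(I)}\le C$. So \eqref{rule} with $V=e^{1/2}$ and $\beta=1/4$ gives $\int_Ie^{5/4}D^{1/4}\ll N$. Finally, by \eqref{U12} with $\eta=0$,
$$\int_I\|U_1\|_3^3\le\int_I\|U_1\|_2\|U_1\|_4^2\lesssim\int_IeD^{1/2}\le N^{1/2}\Big(\int_Ie\Big)^{1/2}\Big(\int_ID\Big)^{1/2}\le CN .$$
Thus $\int_I\|U\|_3^3\lesssim N$, and $\int_I\|U\|_3\|U_2\|_3^2\ll N$ by \eqref{U12}. This proves \eqref{goal} in case (c).
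\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{energy}, $\|u\|_{L^{10/3}(Q(3/4))}\le C$. Then \eqref{vir} with radii $2/3$ and $3/4$, together with \eqref{H1} for $w$, gives $\|u\|_{L^2(Q(2/3))}^2\le C\ve^{4/7}$. By interpolation, $\|u\|_{L^3(Q(2/3))}\le C\ve^c$. Every backward cylinder of radius $1/6$ with vertex in $\overline{Q(1/2)}$ lies in $Q(2/3)$. For small $\ve$, Lemma \ref{L3} applies on each of them, and we conclude that $\|u\|_{L^\infty(Q(1/2))}\le C$.
\end{proof}

\section{Proof of Theorem \ref{free}}
Following the idea of Wolf \cite{Wolf}, we subtract a harmonic gradient from $u$. We need this gradient to depend on $w$ alone.

\begin{lemma}\label{H}
Let $3/4\le r<r+4\delta\le1$. There is an operator $Hf(x)=\int K(x,y)\cdot f(y)\,dy$, defined for $x\in B(r+\delta)$, such that $H\nabla\pi=\pi-\pi(0)$ for every $\pi$ harmonic in $B(r+4\delta)$. The kernel is smooth, harmonic in $x$, parallel to $y$, and supported in $r+2\delta\le|y|\le r+3\delta$. Its derivatives of any fixed order are $\lesssim1$.
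\end{lemma}
\begin{proof}
Let $\mathcal P(x,y)$ be the Poisson kernel of the ball $B(|y|)$. Let $\chi$ be a standard bump function on $(r+2\delta,r+3\delta)$ with integral $1$. Set
$$K(x,y)=\chi(|y|)\,y\int_0^1\big(\mathcal P(\tau x,y)-\mathcal P(0,y)\big)\frac{d\tau}\tau .$$
The function $g(y)=y\cdot\nabla\pi(y)$ is harmonic and $g(0)=0$. By Poisson's formula,
$$H\nabla\pi(x)=\int_0^1g(\tau x)\,\frac{d\tau}\tau=\pi(x)-\pi(0).$$
The other properties follow from the formula for $K$, since $|\tau x-y|\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
We may assume $3/2<p<\infty$ and $\ve\le1$. Let $W(t)=\|w\|_{L^p(S)}$.

\medskip\noindent\emph{Step 1. The modified equation.} Let $r_j=7/8-2^{-j-3}$ for $j\ge0$, and let $H_j$ be the operator of Lemma \ref{H} with $r=r_j$ and $4\delta=r_{j+1}-r_j$. Put
$$h_j=H_ju,\qquad v_j=u-\nabla h_j,\qquad N_j=1+\cE(v_j;r_j).$$
Since $\cE(u;1)<\infty$, we have $\log N_j=O(j)$.

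Fix $j$. Write $r,H,h,v$ for the objects with index $j$, and $\rho,\hat h,\hat v,N$ for those with index $j+1$. We restrict $\hat v$ to $B(\rho)$ and put $e=\|\hat v\|^2_{L^2(B(\rho))}$ and $D=\|\hat v\|^2_{H^1(B(\rho))}$. By Lemma \ref{H}, $|\nabla\hat h|\lesssim W$ in $B(\rho)$. In $B(r+\delta)$ we have
\begin{equation}\label{hh}
|\nabla h|+|\nabla^2h|\lesssim W,\qquad|v-\hat v|=|\nabla h-\nabla\hat h|=|\nabla H\hat v|\lesssim e^{1/2}.
\end{equation}
Also $\|\hat v\|_{L^1(Q(\rho))}\lesssim\ve$, so \eqref{H1} gives $\int_{-\rho^2}^0e\lesssim\ve^{4/7}N^{5/7}$.

Let $F=(u\otimes u-\nabla\hat h\otimes\nabla\hat h)\one_{B(\rho)}$. Then $F=F_1+F_2$, with $F_1=\hat v\otimes\hat v\,\one_{B(\rho)}$ and $\|F_2\|_2\lesssim We^{1/2}$. Because $\Div(\nabla\hat h\otimes\nabla\hat h)=\frac12\nabla|\nabla\hat h|^2$, equation \eqref{NS} in $B(\rho)$ reads
$$\partial_tu=\Delta\hat v-\Div F-\nabla TF-\nabla\pi,\qquad\pi=\Pi+\tfrac12|\nabla\hat h|^2-TF .$$
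Taking the divergence shows that $\pi$ is harmonic. Applying $H$, we find
\begin{align*}
\Theta:={}&\Pi+\partial_th+\tfrac12|\nabla h|^2-\pi(0,t)\\
={}&TF+H(\Delta\hat v-\Div F-\nabla TF)+\tfrac12\big(|\nabla h|^2-|\nabla\hat h|^2\big).
\end{align*}
In the middle term we move the derivatives and the Riesz transforms onto $K(x,\cdot)$. With \eqref{hh}, this shows that in $B(r+\delta)$
\begin{equation}\label{Theta}
\Theta=TF_1+\Theta_1+\Theta_2,\qquad\|\Theta_1\|_\infty\lesssim e,\qquad\|\Theta_2\|_2\lesssim(1+W)e^{1/2}.
\end{equation}
The field $v$ is divergence free and satisfies
\begin{gather}
\partial_tv-\Delta v+u\cdot\nabla v+v\cdot\nabla\nabla h+\nabla\Theta=0,\label{veq}\\
\partial_t|v|^2-\Delta|v|^2+2|\nabla v|^2+\Div\big(|v|^2u+2\Theta v\big)\le-2v\otimes v:\nabla^2h .\label{vlei}
\end{gather}
To obtain \eqref{vlei}, expand $|v|^2=|u|^2-2u\cdot\nabla h+|\nabla h|^2$, use \eqref{lei}, and test \eqref{NS} with $\phi\nabla h$. This is legitimate because all spatial derivatives of $h$ are bounded and all those of $\partial_th=H\partial_tu$ belong to $L^{3/2}_tL^\infty_x$.

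\medskip\noindent\emph{Step 2. The energy of $v$.} Test \eqref{vlei} with a radial cut-off as in \eqref{flux}. On $S\cap B(r+\delta)$, the radial components of $u$ and $v$ have $L^p$ norms $\lesssim W$. We use this bound in the terms containing $|v|^2u$, $TF_1$ and $\Theta_1$, and we pair $\Theta_2$ with $\|v\|_2\lesssim e^{1/2}$. With $\beta=3/(2p)$, inequalities \eqref{hh}, \eqref{Theta}, \eqref{GN} and \eqref{H2} give
$$\cE(v;r)\lesssim\int_{-\rho^2}^0\big(e+We^{1-\beta}D^\beta\big)\lesssim\ve^{4/7}N^{1-\gamma}$$
for some $\gamma>0$. Lemma \ref{iter} yields $N_1\le C$.

From now on $j=0$. The last estimate, \eqref{Theta} and $\|F_1\|_2\le Ce^{1/4}D^{3/4}$ imply
\begin{equation}\label{start}
\cE(v;3/4)+\|\Theta\|_{L^{2,1}(Q(3/4))}\le C\ve^{1/7}.
\end{equation}

\medskip\noindent\emph{Step 3. Decay at small scales.} Fix $(x_0,t_0)\in\overline{Q(1/2)}$. Solve $\dot x_*=\nabla h(x_*,t)$, $x_*(t_0)=x_0$, on $[t_0-1/64,t_0]$. By \eqref{hh}, $|x_*-x_0|\le C\ve\le1/8$. We pass to the variables $y=x-x_*(t)$ and $t-t_0$, which range over $Q(1/8)$. In \eqref{veq} and \eqref{vlei}, $u$ is then replaced by $v+b$, where
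$$b=\nabla h(x_*+y,t)-\nabla h(x_*,t),\qquad|b|\le CW|y|,\qquad|\nabla b|\le CW .$$
Moreover $-\Delta\Theta=\partial_i\partial_j(v_iv_j+2v_ib_j)$. These bounds, and $\int W\le\ve$, are preserved by the Navier--Stokes scaling if $W$ is rescaled to $\lambda^2W(\lambda^2t)$. Put
$$E(\lambda)=\big(\lambda^{-1}\cE(v;\lambda)\big)^{1/2},\qquad G(\lambda)=\lambda^{-3/2}\|\Theta-\overline\Theta_{B(\lambda)}\|_{L^{2,1}(Q(\lambda))}.$$

Let $\theta\le1/2$, write $E=E(\lambda)$ and $G=G(\lambda)$, and rescale so that $\lambda=1$. As in \cite{CKN}, test \eqref{vlei} with
$$\phi=\chi\,(\theta^2-t)^{-3/2}\exp\Big(-\frac{|y|^2}{4(\theta^2-t)}\Big),$$
where $\chi$ is a cut-off for $Q(1)$ equal to $1$ on $Q(1/2)$. We have $\phi\ge c\theta^{-3}$ on $Q(\theta)$, $|\partial_t\phi+\Delta\phi|\le C$ and $\phi+|\nabla\phi|\le C\theta^{-4}$. Hence
$$E(\theta\lambda)^2\le C\theta^2E^2+C\theta^{-2}\big(E^3+\ve E^2+GE\big).$$
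Next, $\Theta$ is the sum of a harmonic function and $T\big((v\otimes v+2v\otimes b)\one_{B(1)}\big)$. The latter has $L^{2,1}$ norm at most $C(E+\ve)E$. The gradient estimate for harmonic functions gives
$$G(\theta\lambda)\le C\theta G+C\theta^{-3/2}(E+\ve)E .$$
Let $Z=E+\theta^{-4}G$. Since $\theta^{-2}GE\le\theta^2E^2+\theta^{-6}G^2$, we obtain
$$Z(\theta\lambda)\le C\big(\theta+\theta^{-6}(Z(\lambda)+\ve)^{1/2}\big)Z(\lambda)\qquad\text{if }Z(\lambda)+\ve\le1 .$$
Choose first $\theta$ and then $\ve$ small. By \eqref{start} and induction, $E(\lambda_k)\le2^{-k}$ for $\lambda_k=\theta^k/8$.

The number $\Lambda=\|\nabla h\|_{L^\infty(Q(3/4))}$ is finite. If $\Lambda\lambda_k\le1$, the ordinary backward cylinder $Q_k$ with vertex $(x_0,t_0)$ and radius $\lambda_k/2$ lies in the moving cylinder of radius $\lambda_k$. Therefore
$$\lambda_k^{-2}\iint_{Q_k}|u|^3\le C\big(2^{-3k}+\Lambda^3\lambda_k^3\big).$$
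So Lemma \ref{L3} applies on $Q_k$ for some $k$ independent of $(x_0,t_0)$. It follows that $u\in L^\infty(Q(1/2))$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}
We send a small vortex ring into $B(1/2)$ before viscosity can destroy it. This mechanism was used by Albritton and Dong \cite{AD} for passive scalars with a prescribed drift. The hypotheses force $p,m<\infty$. Increasing them slightly, we may assume $p,m>1$.

\medskip\noindent\emph{Step 1. Uniform bounds.} Let $(r,\vartheta,z)$ be cylindrical coordinates of $y\in\R^3$. Fix a nonzero axisymmetric function $0\le\xi_0\in C_c^\infty(\R^3)$, and let $V_0$ be the Biot--Savart field of $r\xi_0e_\vartheta$. Then $|V_0(y)|\le C|y|^{-3}$ for large $|y|$.

For $0<\nu<1$ let $V(y,\tau)$ be the solution with viscosity $\nu$, datum $V_0$ and pressure $T(V\otimes V)$. We use the following standard facts; see \cite{UY,FS,GS}. The solution is global, smooth, axisymmetric and without swirl. Its vorticity is $r\xi e_\vartheta$, where $\xi\ge0$ and
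\begin{equation}\label{xi}
\partial_\tau\xi+V\cdot\nabla\xi=\nu\Big(\Delta\xi+\frac2r\partial_r\xi\Big).
\end{equation}
The norms $\|\xi\|_1$ and $\|\xi\|_\infty$ do not increase, and $\|r^2\xi\|_1$ is constant. Moreover, by the inequality of Feng and \v{S}ver\'ak \cite{FS},
$$\|V\|_\infty\le C\|r^2\xi\|_1^{1/4}\|\xi\|_1^{1/4}\|\xi\|_\infty^{1/2}.$$

The field of a circular filament with radius $r$ and unit circulation grows like the inverse distance to the filament and decays like $|y|^{-3}$. For $1<k<2$ its $L^k$ norm is therefore finite, and it equals $C_kr^{3/k-1}$ by scaling. Minkowski's inequality gives $\|V\|_k\le C_k\int(1+r^2)\xi\,dy$. Also $\|\nabla V\|_2^2=\int r^2\xi^2\,dy$. Hence, uniformly in $\nu$ and $\tau$,
\begin{equation}\label{Vb}
\|\nabla V\|_2\le C,\qquad\|V\|_k\le C_k\quad(1<k\le\infty).
\end{equation}
By the energy equality, there is $c_0>0$ such that $\|V(\tau)\|_2\ge c$ for $\tau\le c_0/\nu$.

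\medskip\noindent\emph{Step 2. The ring travels far.} Fix a small $\eta>0$ and put $R=\nu^{\eta-1}$. We claim that for small $\nu$ there are $\tau_\nu\in(0,c_0/\nu)$ and $y_\nu$ with
\begin{equation}\label{far}
|y_\nu|\ge R/3,\qquad|V(y_\nu,\tau_\nu)|\ge c .
\end{equation}
We use a localized viscous form of the monotonicity of the axial moment of vorticity; compare \cite{CJ}. Choose a smooth $\varphi(z)$ with $-4R\le\varphi\le0$, $\varphi'\ge0$, $\varphi'=1$ on $[-R,R]$ and $|\varphi''|\le C/R$. When \eqref{xi} is tested with $\varphi$, its last term contributes $-4\pi\nu\int\varphi\,\xi|_{r=0}\,dz\ge0$. So
$$\frac d{d\tau}\int\varphi\xi\,dy\ge\int\varphi'V_z\xi\,dy-\frac CR .$$
Insert $r\xi=\partial_zV_r-\partial_rV_z$, integrate by parts and use $\partial_zV_z=-\partial_rV_r-V_r/r$. This gives
$$\int\varphi'V_z\xi\,dy=\int\Big(\varphi'\frac{V_r^2}{r^2}-\varphi''V_z\frac{V_r}r\Big)dy+\pi\int\varphi'V_z^2|_{r=0}\,dz .$$
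Since $|V_r|/r\le|\nabla V|$, the term with $\varphi''$ is $O(1/R)$. Also $|\int\varphi\xi\,dy|\le CR$. Averaging over $(0,c_0/\nu)$, we find a time $\tau_\nu$ at which
\begin{equation}\label{Vr}
\int_{|z|<R}\frac{V_r^2}{r^2}\,dy\le C\Big(\nu R+\frac1R\Big)\to0\qquad(\nu\to0).
\end{equation}

At that time $\|V\|_3\ge c$, by interpolation from $\|V\|_2\ge c$ and $\|V\|_{3/2}\le C$. Tile $\R^3$ by unit cubes $\mathcal Q$ and sum the inequalities
$$\int_{\mathcal Q}|V|^3\le C\|V\|_{L^2(\mathcal Q)}\|V\|^2_{H^1(\mathcal Q)}.$$
We obtain a cube $\mathcal Q_\nu$ with $\|V\|_{L^2(\mathcal Q_\nu)}\ge c$. By axial symmetry and the energy bound, its distance from the axis is bounded.

Suppose that the height $z_\nu$ of its center satisfies $|z_\nu|\le R/2$ along a sequence $\nu\to0$. The translates $V(\cdot+z_\nu e_z,\tau_\nu)$ then have a nonzero weak limit point in $H^1(\R^3)$. By \eqref{Vr}, only the $z$ component of this limit can be nonzero. Being divergence free, the limit is independent of $z$. As it lies in $L^2$, it vanishes, which is a contradiction. Thus $|z_\nu|>R/2$ for small $\nu$, and \eqref{far} follows.

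\medskip\noindent\emph{Step 3. Rescaling.} Put $\lambda=6/R=6\nu^{1-\eta}$ and $t_\nu=-\nu\lambda^2\tau_\nu\in(-c_0\lambda^2,0)$. For $t_\nu\le t\le0$ define
$$u(x,t)=\frac1{\nu\lambda}V\Big(y_\nu+\frac x\lambda,\ \tau_\nu+\frac t{\nu\lambda^2}\Big),\qquad\Pi=T(u\otimes u).$$
This is a smooth solution of \eqref{NS}. For $x\in B(1)$ we have $|y_\nu+x/\lambda|\ge1/\lambda$. So, for small $\nu$, the field $u(\cdot,t_\nu)$ is curl free in $B(1)$ and bounded there by $C\lambda^2/\nu$.

For $-1<t<t_\nu$ and $x\in B(1)$, put $u(x,t)=u(x,t_\nu)$ and $\Pi=-|u|^2/2$. This is a steady potential flow. The resulting pair solves \eqref{NS} classically on both sides of $t=t_\nu$, and $u$ is continuous. It is therefore a bounded suitable weak solution in $Q(1)$.

By \eqref{Vb} and the Calder\'on--Zygmund theorem,
$$\|u\|_{L^{p,q}(Q(1))}\le\frac C\nu\Big(\lambda^{\frac2q+\frac3p-1}+\lambda^2\Big),\qquad\|\Pi\|_{L^{m,s}(Q(1))}\le\frac C{\nu^2}\Big(\lambda^{\frac2s+\frac3m-2}+\lambda^4\Big).$$
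If $\eta$ is small enough, both bounds tend to $0$ as $\nu\to0$. On the other hand, $|u(0,0)|\ge c/(\nu\lambda)\to\infty$ by \eqref{far}. This proves Theorem \ref{sharp}.\qed

\end{document}
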